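\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Ob}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\numberwithin{equation}{section}

\title[Automorphisms of Meersseman's threefolds]{A Note on the automorphisms of Meersseman's threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Meersseman's theorem on the compact complex $3$-folds $\X_{a,b}$, whose automorphism groups are disconnected although all their elements are $C^\infty$-isotopic to the identity. It uses neither the theory of Hopf surfaces nor deformations. It also corrects the statement for $b=4a$, where the group of components is dihedral and not cyclic.
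\end{abstract}

\maketitle

\section{Introduction.}

Given a compact complex manifold $X$, write $\Aut(X)$ for the complex Lie group of its biholomorphisms and $\Aut^0(X)$ for the identity component. Between the two lies the group
\begin{equation}
\Aut^1(X):=\Aut(X)\cap\Diff^0(X)
\end{equation}
of automorphisms that are $C^\infty$-isotopic to the identity. In \cite{Me}, Meersseman built families of Hopf surfaces $\X_{a,b}\to\PP^1$, for $a>3$ and $b\geq 3a$, and computed these three groups for their total spaces. In particular,
\begin{equation}
\Aut^0(\X_{a,b})\subsetneq\Aut^1(\X_{a,b})=\Aut(\X_{a,b}).
\end{equation}

His proof goes fiber by fiber. It quotes three facts about the two Hopf surfaces that occur as fibers: they are not biholomorphic, one of them has no non-constant meromorphic function, and their automorphisms are known. The fiberwise automorphisms are then glued over two charts. For the isotopy, $\X_{a,b}$ is deformed to a holomorphic bundle, Ehresmann's Lemma is applied, and two isotopies are concatenated.

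We replace all this with two observations. First, in homogeneous coordinates, every automorphism of the universal covering of $\X_{a,b}$ is polynomial. One comparison of coefficients then yields both its action on the base and its action on the fibers. Second, $\X_{a,b}$ is explicitly diffeomorphic to a product $S\times\R/\Z$. The connected group $\mathrm U(2)\times \mathrm U(1)$ acts on $S$, and this action meets every component of $\Aut(\X_{a,b})$. Beyond covering spaces, the only tool is Hartogs' extension theorem. The argument is valid as soon as $a\geq2$.

The manifolds are those of \cite{Me}, and so is the idea that all rotations of the base become available in the smooth category. Our techniques have classical models. The use of homogeneous coordinates imitates Cox's description of the automorphisms of complete simplicial toric varieties \cite{Cox}; see \cite{Ta} for applications to other non-K\"ahler manifolds. Extending by Hartogs' Theorem and comparing coefficients is the usual way to find the automorphisms of a Hopf surface \cite{Na}. Flowing from a sphere is the usual way to identify a primary Hopf surface with $S^3\times S^1$, cf. \cite{Ko}. No result of these papers is used.

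The statement of \cite[Theorem 4.1]{Me} needs two corrections.\footnote{Numbers and formulas quoted from \cite{Me} are those of the arXiv version.} The first is a misprint in the product rule, see \eqref{product}. The second is that, \emph{for $b=4a$, the description of $\Aut(\X_{a,b})$ given there is false}: it describes a subgroup of index two. Indeed, for $b>3a$ the fiber over $\infty$ is missing from the list of special fibers in \cite[Lemma 4.4]{Me}, and for $b=4a$ the automorphism \eqref{iota} below exchanges it with the fiber over $0$. Theorem \ref{main} contains all the other assertions of Meersseman's theorem and gives the right group in this case.

\section{Motivations.}

The Teichm\"uller stack of a smooth manifold $M$ is the quotient of the space of its complex structures by $\Diff^0(M)$. The stabilizer of a structure $X$ is $\Aut^1(X)$, whereas holomorphic vector fields only detect $\Aut^0(X)$. The quotient of these two groups accounts for the holonomy studied in \cite{MeStacks}, and the manifolds $\X_{a,b}$ were designed to show that it can be non-trivial.

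Further examples have appeared since. For every $m\geq 1$, Catanese and Liu \cite{CL} found a rational surface with $\Aut^1$ cyclic of order $m$; we refer to \cite{MeGeo} for later developments. These examples are different manifolds. For the groups of $\X_{a,b}$ itself, the only earlier computation we know of is the one in \cite{Me}.

\section{The manifolds $\X_{a,b}$ in homogeneous coordinates.}

Fix integers $a\geq2$ and $b\geq3a$, and $\lambda\in\C$ with $0<|\lambda|<1$. Let $W$ be the quotient of $U=(\C^2\setminus\{0\})\times(\C^2\setminus\{0\})$ by the action
\begin{equation}
\label{weights}
u\cdot(x,y,z,w)=(ux,uy,u^bz,u^aw),\qquad u\in\C^*.
\end{equation}
We write $[x,y,z,w]$ for its points and give $x,y,z,w$ the degrees $1,1,b,a$. The charts $[t,1,z_0,w_0]$ and $[1,s,z_1,w_1]$ are related by
\begin{equation}
\label{charts}
s=1/t,\qquad z_1=s^bz_0,\qquad w_1=s^aw_0.
\end{equation}
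Thus $W$ is, as in \cite{Me}, the complement of the zero section in the bundle $\Ob(b)\oplus\Ob(a)$ over $\PP^1$. It is simply connected, since $\PP^1$ and $\C^2\setminus\{0\}$ are.

Let $\C_{b-a}[t]$ be the space of polynomials of degree at most $b-a$. We identify it with the space of forms $P(x,y)$ of degree $b-a$ by $P(t)=P(t,1)$. The connected abelian group
\begin{equation}
H=\left\{\begin{pmatrix}\alpha&P\\0&\alpha\end{pmatrix}\ \Big|\ \alpha\in\C^*,\ P\in\C_{b-a}[t]\right\}
\end{equation}
acts faithfully on $W$ by $[x,y,z,w]\mapsto[x,y,\alpha z+Pw,\alpha w]$. Set
\begin{equation}
\sigma=x^ay^{b-3a}(x^a-y^a),\qquad g=\begin{pmatrix}\lambda&\sigma\\0&\lambda\end{pmatrix},\qquad G=\langle g\rangle\subset H.
\end{equation}
Choosing $\mu$ with $e^\mu=\lambda$, we see that $g$ is the time-one map of the flow
\begin{equation}
\label{flow}
g^\tau=e^{\mu\tau}\begin{pmatrix}1&\tau\sigma/\lambda\\0&1\end{pmatrix},\qquad\tau\in\R.
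\end{equation}

Put $\delta=-\log|\lambda|>0$ and $\epsilon=\delta|\lambda|/2$. Define a smooth positive function on $W$ by
\begin{equation}
\label{nu}
\nu[x,y,z,w]=\epsilon^2|z|^2+|w|^2\qquad\text{when }|x|^2+|y|^2=1,
\end{equation}
and let $S=\{\nu=1\}$. This is a bundle of $3$-spheres over $\PP^1$.

\begin{proposition}
\label{split}
The map $\Phi(p,\tau)=g^\tau(p)$ is a diffeomorphism from $S\times\R$ onto $W$.
\end{proposition}

\begin{proof}
When $|x|^2+|y|^2=1$, we have $|\sigma|\leq2$ and $2\epsilon|zw|\leq\nu$. So the derivative of $\nu$ along the flow is
\[
-2\delta\nu+2\epsilon^2\operatorname{Re}(\bar z\sigma w/\lambda)\leq(-2\delta+2\epsilon/|\lambda|)\,\nu=-\delta\nu.
\]
Hence $\log\nu$ has slope at most $-\delta$ along each orbit, and each orbit crosses $S$ exactly once, transversely. That is, $\Phi$ is a bijective local diffeomorphism.
\end{proof}

Under $\Phi$, the map $g$ becomes $(p,\tau)\mapsto(p,\tau+1)$. So $G$ acts freely and properly, with quotient diffeomorphic to $S\times\R/\Z$.

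\begin{definition}
The compact complex $3$-fold $\X_{a,b}$ is $W/G$.
\end{definition}

Since $\sigma(t,1)=t^a(t^a-1)$, this agrees with \cite[Definition 3.3]{Me}.

We also need a finite group of symmetries. The group $\mathbb G_a$ of $a$-th roots of unity acts on $W$ by
\begin{equation}
\rho_r[x,y,z,w]=[rx,y,z,w].
\end{equation}
If $b\neq4a$, we let $\Gamma=\{\rho_r\}\simeq\mathbb G_a$. If $b=4a$, we let $\Gamma$ be generated by the $\rho_r$ and the involution
\begin{equation}
\label{iota}
\iota[x,y,z,w]=[y,x,-z,w].
\end{equation}
In that case $\iota\rho_r\iota=\rho_r^{-1}$, by \eqref{weights} and $r^a=r^b=1$, so $\Gamma$ is dihedral of order $2a$. In both cases $\Gamma$ acts faithfully on $\PP^1$.

The conjugations $h\mapsto\rho_r^{-1}h\rho_r$ and $h\mapsto\iota h\iota$ preserve $H$. They keep $\alpha$ and change $P(x,y)$ into $P(rx,y)$ and $-P(y,x)$ respectively. The first substitution fixes $\sigma$, and so does the second when $b=4a$. Hence \emph{$\Gamma$ normalizes $H$ and commutes with the flow \eqref{flow}}, and $\Gamma\ltimes(H/G)$ acts on $\X_{a,b}$.

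\section{The automorphism groups.}

Here is Meersseman's theorem in its corrected form.

\begin{theorem}
\label{main}
For $a\geq2$ and $b\geq3a$, the above action gives isomorphisms
\begin{equation}
\label{Aut0}
\Aut^0(\X_{a,b})\simeq H/G
\end{equation}
and
\begin{equation}
\label{Aut1}
\Aut(\X_{a,b})=\Aut^1(\X_{a,b})\simeq\Gamma\ltimes(H/G).
\end{equation}
For $b\neq4a$, the last group is the set $\mathbb G_a\times H/G$ with the product\footnote{Here $(P\circ r')(t)=P(r't)$. In \cite[(4.3)]{Me} the upper right entry is printed as $\alpha Q\circ r+\beta P\circ r$, for which $(1,\mathrm{Id})$ would not be a right unit.}
\begin{equation}
\label{product}
\left(r,\begin{pmatrix}\alpha&P\\0&\alpha\end{pmatrix}\right)\cdot\left(r',\begin{pmatrix}\beta&Q\\0&\beta\end{pmatrix}\right)=\left(rr',\begin{pmatrix}\alpha\beta&\alpha Q+\beta P\circ r'\\0&\alpha\beta\end{pmatrix}\right).
\end{equation}
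For $b=4a$, it contains the group \eqref{product} with index two, the other coset being that of $\iota$.
\end{theorem}

\begin{corollary}
The group $\Aut^1(\X_{a,b})/\Aut^0(\X_{a,b})$ is cyclic of order $a$ if $b\neq4a$, and dihedral of order $2a$ if $b=4a$.
\end{corollary}

As $W$ is the universal covering of $\X_{a,b}$, we have $\Aut(\X_{a,b})=N/G$, where $N$ is the normalizer of $G$ in $\Aut(W)$. Two lemmas determine $N$, and a third provides the isotopies.

\begin{lemma}
\label{poly}
Every automorphism $F$ of $W$ can be written $[x',y',z',w']$, where $x',y',z',w'$ are polynomials in $x,y,z,w$, homogeneous of respective degrees $1,1,b,a$.
\end{lemma}

\begin{proof}
Let $L$ be the pull-back of $\Ob(1)$ to $W$. A section of $L^k$ is a holomorphic function $\varphi$ on $U$ with $\varphi(u\cdot v)=u^k\varphi(v)$. The complement of $U$ in $\C^4$ is analytic of codimension two, so $\varphi$ extends to $\C^4$ by Hartogs' Theorem. Its Taylor series shows that it is a homogeneous polynomial of degree $k$.

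By \eqref{charts}, the canonical bundle of $W$ is $L^{-d}$ with $d=a+b+2$. It is preserved by $F$, so $(F^*L\otimes L^{-1})^d$ has a nowhere vanishing section. This section has a $d$-th root because $W$ is simply connected. Hence $F^*L\simeq L$.

Through such an isomorphism, the sections $x,y,z,w$ of $L,L,L^b,L^a$ pull back under $F$ to sections $x',y',z',w'$ of the same bundles. Their values at a point $p$, read in any basis of $L_p$ and its powers, are homogeneous coordinates of $F(p)$.
\end{proof}

\begin{lemma}
\label{normalizer}
We have $N=\Gamma\ltimes H$.
\end{lemma}

\begin{proof}
We saw that $\Gamma$ and $H$ commute with $g$. Conversely, let $F\in N$. Since $1<a<b$, Lemma \ref{poly} gives
\[
F[x,y,z,w]=\Big[A(x,y),\ \alpha z+\sum_{j\geq0}P_j(x,y)w^j,\ \beta w+R(x,y)\Big]
\]
with $A$ linear and $\alpha,\beta$ constant. This map is triangular and invertible, so $A$ is invertible and $\alpha\beta\neq0$.

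We have $Fg=g^{\pm1}F$. Both sides have first two coordinates $A(x,y)$, so their other coordinates are equal too. The last one reads
\[
\lambda\beta w+R=\lambda^{\pm1}(\beta w+R),
\]
so the sign is $+$ and $R=0$. The third one then reads
\[
\sum_{j\geq0}(\lambda^j-\lambda)P_jw^j=(\beta\,\sigma\circ A-\alpha\sigma)\,w.
\]
Since $\lambda^j=\lambda$ only for $j=1$, we obtain
\begin{equation}
\label{key}
F[x,y,z,w]=[A(x,y),\alpha z+P_1w,\beta w]\quad\text{and}\quad\beta\,\sigma\circ A=\alpha\sigma.
\end{equation}

So $A$ permutes the zeros of $\sigma$ in $\PP^1$, respecting multiplicities. These are $t=0$ with multiplicity $a$, the point $t=\infty$ with multiplicity $b-3a$, and the $a$-th roots of unity, which are simple. If $b\neq4a$, then $A$ must fix $t=0$. If $b=4a$, we may assume so after composing $F$ with $\iota$.

In the coordinate $s=1/t$, the map $A$ is then affine. It fixes the barycenter of the roots of $\sigma(1,s)=s^{b-3a}(1-s^a)$, which is $0$, and it sends $1$ to a non-zero root. So it is the multiplication by an $a$-th root of unity. Rescaling the coordinates of $F$ by \eqref{weights}, we may take $A(x,y)=(rx,y)$ with $r\in\mathbb G_a$. Then $\sigma\circ A=\sigma$, so $\alpha=\beta$ by \eqref{key}, and $F\in\rho_rH$.
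\end{proof}

\begin{lemma}
\label{isotopy}
The action of $\Gamma$ on $\X_{a,b}$ extends to a $C^\infty$ action of the connected group $K=\mathrm U(2)\times\mathrm U(1)$.
\end{lemma}

\begin{proof}
Let $(A,c)\in K$ act on $W$ by $[x,y,z,w]\mapsto[A(x,y),cz,w]$. These maps preserve $\nu$, hence $S$. Let $K$ act on $\X_{a,b}\simeq S\times\R/\Z$ through the first factor. Every $\gamma\in\Gamma$ acts on $W$ as an element $k$ of $K$. Since $\gamma$ commutes with the flow, $\gamma\,\Phi(p,\tau)=\Phi(kp,\tau)$. So $\gamma$ and $k$ act in the same way on $\X_{a,b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{normalizer}, $\Aut(\X_{a,b})=\Gamma\ltimes(H/G)$. Writing $(r,h)$ for $\rho_rh$, the rule \eqref{product} is the identity $\rho_rh\,\rho_{r'}h'=\rho_{rr'}(\rho_{r'}^{-1}h\rho_{r'})h'$. The action on $\PP^1$ is a continuous homomorphism with finite image $\Gamma$ and connected kernel $H/G$, which proves \eqref{Aut0}. Finally, $\Aut^1(\X_{a,b})$ contains $\Aut^0(\X_{a,b})$, and it contains $\Gamma$ by Lemma \ref{isotopy}. So it is the whole group.
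\end{proof}

\section{Final Comments.}

The isomorphism type of a fiber only records whether $\sigma$ vanishes at the corresponding point, whereas \eqref{key} also records the order of vanishing. This is why the hypothesis $a>3$ disappears. For instance, when $a=3$ and $b=9$, the set of zeros of $\sigma$ has symmetries that move $0$, as observed by F. Bosio (see the footnote to \cite[Lemma 4.4]{Me}). They send a triple zero to a simple one, so they do not lift to $\X_{3,9}$.

Lemma \ref{isotopy} also makes the isotopies explicit. If $k_\theta$ is a smooth path in $K$ from the identity to an element acting as $\gamma\in\Gamma$, then
\[
g^\tau(p)\longmapsto g^\tau(k_\theta\,p),\qquad p\in S,\ \tau\in\R,
\]
descends to an isotopy of $\X_{a,b}$ from the identity to $\gamma$. So all the components of $\Aut(\X_{a,b})$ are joined inside a single compact connected group of diffeomorphisms.

\end{document}
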